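# The Riemann–Hilbert approach to global and singular solutions of the reverse space-time derivative nonlinear Schrödinger equation with nonzero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reverse space-time derivative nonlinear Schrödinger equation with nonzero boundary conditions is studied by the Riemann–Hilbert (RH) approach, with radiation and poles of any order. For two classes of scattering data, the inverse problem is proved solvable for all $(x,t)$ without a smallness assumption. The first class corresponds to the local equation. The second comes from a different conjugation symmetry and gives genuinely nonlocal global solutions. All reflectionless solutions are then classified by polynomials and expressed by explicit determinants. Finally, we obtain a spectral condition for singularities, an exact criterion for boundedness outside a compact set when the velocities are nonresonant, and arbitrarily small perturbations of the background that blow up.

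*Keywords:* Riemann–Hilbert approach; Reverse space-time derivative nonlinear Schrödinger equation; Nonzero boundary conditions; Global existence; Blow-up

## 1. Introduction

The RH approach produces explicit solutions of integrable wave equations. It also proves global existence when a symmetry of the scattering data rules out nontrivial solutions of the homogeneous problem [1]. For the derivative nonlinear Schrödinger (DNLS) equation [2], this was done for decaying data in [3,4]. Inverse scattering on a nonzero background was developed in [5,6].

The nonlocal reductions of Ablowitz and Musslimani [7] generally lack that symmetry, and their solutions may blow up [8]. We consider the reverse space-time DNLS equation
$$q_t=iq_{xx}+\sigma\big(q^2(x,t)\,q(-x,-t)\big)_x,\qquad \sigma=\pm1. \tag{1.1}$$
Nonlocal DNLS equations with zero boundary conditions were treated in [9], and Darboux solutions of (1.1) were found in [10]. Liu and Guo [11] formulated the RH problem for nonzero boundary conditions and derived single-pole and double-pole solutions. In [12] they treated mixed poles of order at most three for the shifted equation, which is a translate of (1.1). These two works do not determine when the RH problem is solvable, or which solutions are free of singularities.

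The closest global existence results known to us concern decaying data, for the reverse-space DNLS equation [13] and the reverse space-time Fokas–Lenells equation [14]. In [14], smallness replaces the missing symmetry. For the reverse space-time NLS equation, it was observed in [15] that the regularity of two-solitons depends on the signs of the norming constants.

This paper obtains three results for (1.1).

1. There is a class of genuinely nonlocal data, with poles of any order and radiation of any size, for which the Cauchy problem has a unique global solution (Theorem 3.4).
2. Every reflectionless solution is given by one determinant formula, with no gauge integral (Theorem 4.2).
3. The singularities of these solutions are controlled by explicit spectral conditions (Theorems 4.3–4.5).

We impose
$$q\to q_\pm\quad(x\to\pm\infty),\qquad \kappa=\sigma q_+q_-\in\mathbb R\setminus\{0\}, \tag{1.2}$$
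which includes the boundary conditions of [11]. Replacing $q$ by $c\,q(x/\kappa,t/\kappa^2)$ with $c^2=\sigma/\kappa$, we may assume $\sigma=1$ and $q_+q_-=1$.

A *solution* on $\mathbb R\times I$, with $I$ an open interval symmetric about $0$, is a smooth solution for which $q-q_\pm$ and all its derivatives are $O(|x|^{-\infty})$ as $x\to\pm\infty$, locally uniformly in $t$. Initial data are assumed to decay in the same way. With $r(x,t)=q(-x,-t)$, the Lax pair is
$$\Psi_x=X\Psi,\qquad \Psi_t=T\Psi, \tag{1.3}$$
$$X=-i\lambda^2\sigma_3+\lambda Q,\qquad T=(2\lambda^2+qr)X+i\lambda\sigma_3Q_x,\qquad Q=\begin{pmatrix}0&q\\ r&0\end{pmatrix},$$
where $\sigma_2,\sigma_3$ denote Pauli matrices.

Section 2 treats the direct problem. Section 3 solves the inverse problem and proves global existence. Section 4 deals with reflectionless solutions and their singularities, and Section 5 concludes.

## 2. Direct scattering problem

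This section recasts the direct problem of [11] in scalar form. It applies equally to an initial datum, with $t=0$.

### 2.1. Jost solutions, analyticity, and asymptotic behaviors

We use the square $s=e^\mu$ of the uniformization variable of [11], and put
$$\lambda=\cosh\frac\mu2,\qquad \theta=\frac12\sinh\mu\,\big[x+(2+\cosh\mu)t\big].$$
The upper half-plane $\mathbb C_+$ corresponds to $0<\operatorname{Im}\mu<\pi$, and $s^c$ means $e^{c\mu}$. We write $f^\dagger(s)=\overline{f(1/\bar s)}$. For
$$\psi=e^{i\theta}\big(-is^{-1/4}m_1,\ s^{1/4}m_2\big)^T, \tag{2.1}$$
the equation $\psi_x=X\psi$ becomes
$$m_{1,x}=\tfrac i2(1+s)(qm_2-m_1),\qquad m_{2,x}=\tfrac i2(1+s^{-1})(m_2-rm_1). \tag{2.2}$$

**Proposition 2.1.** *The Jost solution of (2.2), normalized by $(m_1,m_2)\to(q_+,1)$ as $x\to+\infty$, is holomorphic in $\mathbb C_+$ and smooth up to $\mathbb R\setminus\{0\}$. The vector $\psi$ solves both parts of (1.3). With $\gamma=\exp\big(\frac i2\int_x^\infty(qr-1)\,dy\big)$,*
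$$(m_1,m_2)\to\gamma\,(q,1)\quad(s\to\infty),\qquad (m_1,m_2)\to q_+\gamma^{-1}(1,r)\quad(s\to0). \tag{2.3}$$

*Proof.* The limit $A_+$ of the coefficient matrix of (2.2) has eigenvalues $0$ and $-2i\theta_x$, and $\operatorname{Im}\theta_x\ge0$. Hence $e^{(x-y)A_+}$ and its $s$-derivatives grow at most polynomially in $y-x\ge0$. Volterra iteration gives the first assertion. The vector $\psi_t-T\psi$ solves the $x$-equation and is $e^{i\theta}O(x^{-\infty})$, so it vanishes.

For $|s|\ge2$ put $u=m_1-qm_2$, a substitution of the type used in [2,3]. Then
$$m_{2,x}=\tfrac i2(1+s^{-1})\big[(1-qr)m_2-ru\big],$$
$$u_x=\big[-2i\theta_x+\tfrac i2(1+s^{-1})(qr-1)\big]u-\big[q_x+\tfrac i2(1+s^{-1})q(1-qr)\big]m_2 .$$
The limiting system is triangular. Its propagator is bounded for $y\ge x$, with off-diagonal entry $O(1/s)$. The perturbation decays rapidly, uniformly in $s$. So $m_2$, $u$ and $m_{2,x}$ are uniformly bounded on right half-lines.

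In the Volterra equation for $u$, integrate the term containing $m_2$ by parts. Gronwall's inequality then gives $u=O(1/s)$. The equation for $m_2$ becomes
$$m_2=1+\tfrac i2\int_x^\infty(qr-1)m_2\,dy+O(1/s),$$
so $m_2\to\gamma$. The limit at $s=0$ follows because $(m_2^\dagger,m_1^\dagger)$ solves (2.2) with $(q,r)$ replaced by $(\bar r,\bar q)$. □

### 2.2. Symmetries of eigenfunctions and scattering coefficients

The map $\Psi(x,t)\mapsto\sigma_2\Psi(-x,-t)$ preserves (1.3). The Jost solution normalized at $-\infty$ is therefore
$$\phi=\sigma_2\psi(-x,-t)=e^{-i\theta}\big(-is^{1/4}n_1,\ s^{-1/4}n_2\big)^T,\qquad n_k(x,t,s)=m_{3-k}(-x,-t,s).$$
For real $s\ne0,1$, the solutions $\psi(\mu)$ and $\psi(-\mu)$ are independent. Hence $\phi=a\,\psi(-\mu)+\beta s^{1/2}\psi(\mu)$, with $a(s)$ and $\beta(s)$ independent of $(x,t)$. In components,
$$n_k(s)=a(s)m_k(1/s)+\beta(s)s^{k-1}e^{2i\theta}m_k(s),\qquad k=1,2. \tag{2.4}$$
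A solution is *reflectionless* if $\beta\equiv0$. The Wronskian formula
$$q_+(s-1)\,a=s\,m_2n_1-m_1n_2 \tag{2.5}$$
extends $a$ holomorphically to $\mathbb C_+$, with nonzero limits at $0$ and $\infty$.

Reflecting (2.4) gives $m_k(s)=a\,n_k(1/s)+\beta s^{2-k}e^{-2i\theta}n_k(s)$. Substituting (2.4) into this yields
$$a(s)a(1/s)=1-s\beta(s)^2,\qquad \beta(1/s)=-s\beta(s). \tag{2.6}$$
At $s=-1$, (2.2) gives $(m_1,m_2)=(q_+,1)$, so (2.4) implies
$$q_\pm=a(-1)\mp\beta(-1). \tag{2.7}$$
In particular, **a reflectionless solution has $q_+=q_-$**. The boundary values $q_+=-q_-$ used in some examples of [11] cannot be attained without reflection.

### 2.3. Discrete spectrum and norming constants

**Proposition 2.2.** *If $s_j\in\mathbb C_+$ is a zero of $a$ of order $d_j$, there is a sign $e_j=\pm1$ such that, for all $(x,t)$,*
$$n_k-e_js^{k-3/2}e^{2i\theta}m_k=O\big((s-s_j)^{d_j}\big),\qquad k=1,2. \tag{2.8}$$

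*Proof.* At $(x,t)=(0,0)$, the right side of (2.5) equals $(s^{1/2}m_2-m_1)(s^{1/2}m_2+m_1)$. The factors have no common zero, because $\psi\neq0$. So one of them vanishes to order $d_j$, which says that $\phi-e_j\psi=O((s-s_j)^{d_j})$ at the origin. The linear system (1.3) is holomorphic in $s$ and carries this property to every $(x,t)$. □

Thus a pole of any order carries only a sign. The additional double-pole constant $d$ of [11] must be zero.

Let $N=\sum d_j$ and $s_j=e^{\mu_j}$. When $N$ is finite, we encode the discrete data in the polynomial
$$p(\lambda)=\prod_j(\lambda-\Lambda_j)^{d_j},\qquad \Lambda_j=\epsilon_j\cosh\frac{\mu_j}2,\qquad \epsilon_j=(-1)^{N-1}e_j .$$
Call a monic polynomial *admissible* if it is coprime to $p(-\lambda)$ and has no roots on $i\mathbb R\cup(-\infty,-1]\cup[1,\infty)$. Admissible polynomials correspond bijectively to finite collections $(s_j,d_j,e_j)$. Real roots correspond to $|s_j|=1$.

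### 2.4. Trace formula

Call $\beta$ *admissible* if it is a real or purely imaginary Schwartz function on $\mathbb R$ with $\beta(1/s)=-s\beta(s)$ and $1-s\beta^2>0$. Such a function vanishes to infinite order at $0$. The choice $\beta\equiv0$ is admissible.

**Proposition 2.3.** *If the coefficient $\beta$ of $q$ is admissible, then $N$ is finite and, after replacing $q$ by $-q$ if necessary,*
$$a(s)=\prod_j\Big(\frac{s-s_j}{s_js-1}\Big)^{d_j}\exp\Big[\frac1{4\pi i}\int_{\mathbb R}\log\big(1-w\beta(w)^2\big)\,\frac{w+s}{w-s}\,\frac{dw}{w}\Big]. \tag{2.9}$$

*Proof.* The function $(s-1)a$ is smooth near $s=1$, and it vanishes there by (2.6). So $a$ is continuous on $\overline{\mathbb C_+}\cup\{\infty\}$ and nonzero on the boundary. Hence it has finitely many zeros.

The exponent in (2.9) changes sign under $s\mapsto1/s$. By the Plemelj formula, the right side therefore satisfies the first identity in (2.6). The quotient $\tilde a$ of the two sides has no zeros and satisfies $\tilde a(s)\tilde a(1/s)=1$ on $\mathbb R$. It thus extends to a bounded entire function, which must be $\pm1$. Changing the sign of $q$ changes the sign of $a$. □

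We fix this choice of sign, which means $a(-1)>0$, and call $(p,\beta)$ the *scattering data* of $q$.

## 3. Inverse scattering problem with radiation and poles of any order

### 3.1. Riemann–Hilbert problem

Fix admissible $(p,\beta)$. Define $a$ by (2.9) and $q_\pm$ by (2.7). For $k=1,2$, let $V_k(x,t)$ be the space of pairs $(m,n)$ such that:

1. $m$ and $n$ are holomorphic in $\mathbb C_+$ and continuous on $\overline{\mathbb C_+}\cup\{\infty\}$;
2. they satisfy the jump relation (2.4);
3. they satisfy the pole conditions (2.8).

Direct substitution, using (2.6), gives three rules.

(a) $(m,n)\in V_k(x,t)$ if and only if $(n,m)\in V_{3-k}(-x,-t)$.

(b) Relations (2.4) and (2.8) are preserved by multiplication by $\lambda^2$, by $(m,n)\mapsto(m_x+i\theta_xm,\ n_x-i\theta_xn)$, and by the analogous map in $t$.

(c) The map $(m,n)\mapsto((1+s)m,(1+s^{-1})n)$ turns the relations for $k=2$ into those for $k=1$, and its inverse does the reverse.

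Let $\mathcal H$ be the Hardy space $H^2(\mathbb C_+)$. Put
$$g(w)=\frac{\beta(1/w)\,w^{1-k}e^{-2i\theta(w)}}{a(1/w)},\qquad g_j(w)=\frac{e_j(1/w)^{k-3/2}e^{-2i\theta(w)}}{a(1/w)},$$
$$(K_km)(s)=-\frac1{2\pi i}\int_{\mathbb R}\frac{g(w)m(1/w)}{w-s}\,dw+\sum_j\operatorname*{Res}_{w=1/s_j}\frac{g_j(w)m(1/w)}{s-w}.$$

**Lemma 3.1.** *The map $(m,n)\mapsto m$ identifies $V_k$ with the solutions $m\in\mathbb C\oplus\mathcal H$ of*
$$m=m(\infty)+K_km. \tag{3.1}$$
*For every $h$, the operator $K_k$ is compact from $\mathbb C\oplus\mathcal H$ to $\mathcal H\cap H^h(\mathbb R)$ and smooth in $(x,t)$. It is $O(x^{-\infty})$ with all derivatives as $x\to+\infty$, locally uniformly in $t$. Elements of $V_k$ are smooth up to $\mathbb R$ and have asymptotic expansions in $1/s$ at infinity.*

*Proof.* Define $M(s)=m(s)$ in the upper half-plane and $M(s)=n(1/s)/a(1/s)$ in the lower one. By (2.4), its jump is $M_+-M_-=-g(s)m(1/s)$. By (2.8), its principal part at $1/s_j$ is that of $g_j(s)m(1/s)$. The Plemelj formula gives (3.1).

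For $f\in\mathcal H$, the function $s^{-1}f(1/s)$ belongs to $H^2(\mathbb C_-)$ and has the same norm. On the Fourier side, the integral term of $K_k$ therefore acts on $\mathcal H$ as a Hankel operator on $L^2(0,\infty)$, with kernel a constant multiple of $\widehat{wg}(y+y')$. On constants it is given by $\hat g(y)$, $y>0$. Since $g$ is a Schwartz function, the operator is Hilbert–Schmidt into every Sobolev space. The residue term has finite rank.

For $x,y\ge0$, the phase $yw+\frac x2(w-1/w)$ has $w$-derivative at least $y+x/2$. The amplitude is Schwartz and vanishes to infinite order at $0$. Repeated integration by parts gives $\hat g(y),\ \widehat{wg}(y)=O((1+x+y)^{-\infty})$, and likewise for their $(x,t)$-derivatives. The residue term decays exponentially.

Conversely, a solution of (3.1) is smooth, so the density $g(w)m(1/w)$ is Schwartz. The right side of (3.1) defines $M$ in both half-planes, and $n(s)=a(s)M(1/s)$ completes $m$ to an element of $V_k$. Smoothness and the expansions follow from this Cauchy representation. □

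### 3.2. Closing the system

Call $(x,t)$ *regular* if $V_2(x,t)$ contains no nonzero pair with $m(\infty)=0$. Let $\mathcal O$ be the set on which both $(x,t)$ and $(-x,-t)$ are regular.

**Proposition 3.2.** *The set $\mathcal O$ is open. On it, each $V_k$ contains a unique pair $(m_k,n_k)$ with $m_1(-1)=q_+$ and $m_2(-1)=1$, and*
$$q=\frac{m_1(\infty)}{m_2(\infty)} \tag{3.2}$$
*satisfies (1.1). If $\mathbb R\times I\subset\mathcal O$, then $q$ is a solution with scattering data $(p,\beta)$. Any solution or initial datum with these data agrees with (3.2) on $\mathcal O$.*

*Proof.* *Normalization.* By the Fredholm alternative, $\mathcal O$ is open, and on it $V_2$ is spanned by a pair with $m(\infty)=1$ that is smooth in $(x,t)$. By (a), $V_1$ is also one-dimensional.

Suppose $(m,n)\in V_1$ and $m(-1)=0$. Then $n(-1)=0$. By (c), the pair $(m/(1+s),\,n/(1+s^{-1}))$ lies in $V_2$, and its first entry vanishes at infinity. So it is zero. By (a), the same conclusion holds for $V_2$. This gives the normalized pairs.

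By (2.4) and (2.7), $n_1(-1)=1$ and $n_2(-1)=q_+$. Uniqueness and (a) then give $n_k(x,t)=m_{3-k}(-x,-t)$. Since $n_k(\infty)=a(\infty)m_k(0)$, we obtain
$$r(x,t):=q(-x,-t)=m_2(0)/m_1(0).$$

*Lax pair.* We use the uniqueness argument familiar from Baker–Akhiezer functions [16]. By (b) and (c),
$$m_{1,x}-\tfrac i2(1+s)(qm_2-m_1)$$
is the first entry of a pair satisfying (2.4) and (2.8) with $k=1$. It is bounded at $0$, and by (3.2) at $\infty$. By (2.4), the expansions of the second entry at these points have no singular terms either. So the pair lies in $V_1$. Its first entry vanishes at $s=-1$, so the pair is zero.

This is the first row of $\Psi_x=X\Psi$ for both $\psi$ and $\phi$. The second row follows from $\phi=\sigma_2\psi(-x,-t)$.

For the time part, the corresponding expression is
$$m_{1,t}+i\theta_x(1-qr)m_1-(2\lambda^2+qr)m_{1,x}+\tfrac12(1+s)q_xm_2 .$$
It vanishes at $s=-1$. Its possible singular terms, $s$ at infinity and $s^{-1}$ at zero, have coefficients
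$$\tfrac i4(1-qr)m_1(\infty)-\tfrac12m_{1,x}(\infty)+\tfrac12q_xm_2(\infty),\qquad -\tfrac i4(1-qr)m_1(0)-\tfrac12m_{1,x}(0).$$
Both are zero, because $m_1(\infty)=qm_2(\infty)$ and (2.2) gives
$$m_{2,x}(\infty)=\tfrac i2(1-qr)m_2(\infty),\qquad m_{1,x}(0)=-\tfrac i2(1-qr)m_1(0).$$
As before, $\psi_t=T\psi$. Compatibility gives $\lambda\big(q_t-iq_{xx}-(q^2r)_x\big)\psi_2=0$, which is (1.1).

*Boundary conditions.* Lemma 3.1 and the normalization give $(m_1,m_2)=(q_+,1)+O(x^{-\infty})$ as $x\to+\infty$, uniformly in $s$ and with all $(x,t)$-derivatives. So $q\to q_+$ and $r\to q_-$ rapidly at $+\infty$, and reflection gives the behavior at $-\infty$. The $m_k$ are thus the Jost functions of $q$, whose data are therefore $(p,\beta)$.

Finally, the Jost functions of any solution or datum with these data lie in $V_k$ and have the same normalization. Equation (2.3) then gives (3.2). □

### 3.3. Global solutions

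We single out two classes of admissible data.

**Class I.** $\beta$ is purely imaginary and $p$ has real coefficients.

**Class II.** $\beta$ is real. The nonreal roots of $p$ are symmetric, with multiplicities, under $\Lambda\mapsto-\bar\Lambda$. The real roots, if any, are simple and have signs $+,-,+,\dots$ when listed by decreasing modulus.

In both classes the spectrum is *mirror symmetric*: the $s_j$, with multiplicities, are invariant under $s\mapsto1/\bar s$. By (2.9), this implies $a^\dagger=a$. We write $s_{j'}=1/\bar s_j$.

Conjugating (2.4) and (2.8), for any admissible data, gives
$$n^\dagger=a^\dagger m^\dagger(1/s)-\bar\beta s^{2-k}e^{2i\theta}m^\dagger\quad(s\in\mathbb R), \tag{3.3}$$
$$n^\dagger-e_js^{3/2-k}e^{2i\theta}m^\dagger=O\big((s-1/\bar s_j)^{d_j}\big). \tag{3.4}$$

The case $\delta=-1$ of the next lemma is a form of the vanishing lemma for the local DNLS equation [1,3,4]. The case $\delta=1$ leads to the new solutions.

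**Lemma 3.3.** *Let $a^\dagger=a$ and $\bar\beta=\delta\beta$, with $\delta=\pm1$. Let $(m,n)$ satisfy condition 1 and (2.4) with $k=2$, and let $m=O(1/s)$ at infinity. Put*
$$G=\frac{n\,m^\dagger+\delta s\,m\,n^\dagger}{a}.$$
*Suppose that $G$ has no poles in $\mathbb C_+$, or that $\delta=1$ and $2\pi i\sum\operatorname{Res}(s^{-3/2}G)\le0$. Then $m\equiv0$.*

*Proof.* Insert (2.4) and (3.3) into $G$. The cross terms carry the factor $\beta-\delta\bar\beta=0$, so
$$G(s)=|m(1/s)|^2+\delta s\,|m(s)|^2,\qquad s\in\mathbb R.$$
Also $G=O(s)$ at $0$ and $G=O(1)$ at infinity. Since $s^{-3/2}=i|s|^{-3/2}$ for $s<0$, the residue theorem gives
$$\int_0^\infty s^{-3/2}G\,ds+i\int_{-\infty}^0|s|^{-3/2}G\,ds=2\pi i\sum\operatorname{Res}(s^{-3/2}G).$$
For $\delta=1$, the real part shows that $m=0$ on $(0,\infty)$. For $\delta=-1$, the imaginary part shows that $m=0$ on $(-\infty,0)$. In either case $m\equiv0$. □

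**Theorem 3.4.** *For any data $(p,\beta)$ of class I or II, there is a unique solution of (1.1) on $\mathbb R^2$ with these scattering data. Hence every initial datum with such data generates a unique global solution. This solution satisfies $q(-x,-t)=\overline{q(x,t)}$, the reduction to the local equation, if and only if the data are of class I.*

*Proof.* Take $\delta=-1$ in class I and $\delta=1$ in class II, and let $(m,n)\in V_2(x,t)$. By (2.8) and (3.4),
$$aG=(e_j+\delta e_{j'})\,s^{1/2}e^{2i\theta}\,m\,m^\dagger+O\big((s-s_j)^{d_j}\big). \tag{3.5}$$
In class I, $e_{j'}=e_j$. At nonreal roots in class II, $e_{j'}=-e_j$. So $G$ has no poles at these points.

It remains to treat the real roots in class II. They correspond to $s_j=e^{i\alpha_j}$ with $0<\alpha_1<\dots<\alpha_J<\pi$. The function $A(\alpha)=a(e^{i\alpha})$ is real, has simple zeros exactly at the $\alpha_j$, and has $A(\pi)>0$. So $A'(\alpha_j)$ has sign $(-1)^{J-j}$.

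Since $N\equiv J\pmod 2$ and $\epsilon_j=(-1)^{j-1}$, we also have $e_j=(-1)^{J-j}$. As $e^{2i\theta(s_j)}>0$, (3.5) gives
$$2\pi i\operatorname*{Res}_{s=s_j}(s^{-3/2}G)=-\frac{4\pi e_j\,e^{2i\theta(s_j)}|m(s_j)|^2}{A'(\alpha_j)}\le0 .$$

By Lemma 3.3, every point is regular. Proposition 3.2 gives existence and uniqueness, since the scattering data of a solution do not depend on $t$.

Finally, $\overline{q(-x,-t)}$ is a solution whose Jost functions are a constant multiple of $(m_2^\dagger,m_1^\dagger)$. By (3.3) and (3.4), its data are $(\bar p,-\bar\beta)$, where $\bar p$ has the conjugate coefficients. It equals $q$ exactly when $p=\bar p$ and $\beta=-\bar\beta$. □

Class II data lie outside class I as soon as $\beta\not\equiv0$ or $p$ has a nonreal root. Their radiation can be arbitrarily large, because $1-s\beta^2>0$ is automatic for real $\beta$ and $s<0$. If $\beta(-1)=0$, then $q_+=q_-$, as allowed in [11]. Otherwise $|q_+|\ne|q_-|$.

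## 4. Inverse scattering problem without reflection

Now let $\beta\equiv0$, so that $q_\pm=1$, and let $N\ge1$. The case $N=0$ gives $q\equiv1$.

### 4.1. Closing the system

For odd $\nu$, define
$$E_\nu(x,t,\lambda)=\frac{\cosh(i\theta+\nu\mu/4)}{\cosh(\mu/4)}.$$
This function is even in $\mu$ and has period $4\pi i$, and its singularities are removable. So it is entire in $\lambda$. One checks that
$$2\lambda E_\nu=E_{\nu+2}+E_{\nu-2},\qquad(\partial_x+i\lambda^2)E_\nu=\tfrac i2(E_\nu+E_{\nu+4}), \tag{4.1}$$
$$E_\nu(-x,-t)=E_{-\nu}(x,t),\qquad E_\nu(-\lambda)=i^{\nu-1}\frac{\sinh(i\theta+\nu\mu/4)}{\sinh(\mu/4)}. \tag{4.2}$$

Let $[f]\in\mathbb C^N$ be the coefficient vector of the remainder of an entire function $f$ modulo $p$. Set
$$\tau_l=\det\big([E_{2l-2N+1}],\,[E_{2l-2N+5}],\,\dots,\,[E_{2l+2N-3}]\big).$$
This is defined for every monic $p$ and is entire in its coefficients. For simple roots it is the determinant of the values $E_\nu(\Lambda_j)$, divided by the Vandermonde determinant. A multiple root contributes rows of derivatives. Determinant formulas of a related type are known for the local equation [17] and from Darboux transformations [10]. By (4.2),
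$$\tau_l(-x,-t)=(-1)^{N(N-1)/2}\,\tau_{1-l}(x,t). \tag{4.3}$$

Relation (2.4) now says that $m$ is rational:
$$m=\frac{P(s)}{\prod_j(s_js-1)^{d_j}},\qquad n=\frac{(-s)^NP(1/s)}{\prod_j(s_js-1)^{d_j}},\qquad P=\sum_{h=0}^Nc_hs^h. \tag{4.4}$$
With $F(\mu)=e^{i\theta}s^{(2k-3-2N)/4}P(s)$, condition (2.8) reads $F(\mu)+\epsilon_jF(-\mu)=O((\mu-\mu_j)^{d_j})$. By (4.2), these conditions together are equivalent to
$$\sum_{h=0}^Nc_h\,[E_{4h-2N+2k-3}]=0. \tag{4.5}$$
Hence $(x,t)$ is regular exactly when $\tau_0\neq0$, and $\mathcal O=\{\tau_0\tau_1\ne0\}$.

A solution of (4.5) is the determinant $\mathcal P_k(s)$ whose columns are $(s^h,[E_{4h-2N+2k-3}])^T$, $0\le h\le N$. It satisfies
$$\mathcal P_k(0)=\tau_k,\qquad c_N=(-1)^N\tau_{k-2},\qquad \mathcal P_k(-1)=(-2)^Np(0)\,\tau_{k-1}. \tag{4.6}$$
The last identity follows by adding adjacent columns and using the first relation in (4.1). Therefore (3.2) becomes
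$$\boxed{\,q=\frac{\tau_1\tau_{-1}}{\tau_0^2}\,} \tag{4.7}$$

### 4.2. Asymptotic behaviors and classification

Write $\mu_j=\rho_j+i\alpha_j$. Then $2\theta(\mu_j)=(x-v_jt)\sinh\mu_j+\omega_jt$, with the real velocity and frequency
$$v_j=-2-\frac{\cosh2\rho_j}{\cosh\rho_j}\cos\alpha_j,\qquad \omega_j=-|\sinh\mu_j|^2\tanh\rho_j .$$
Thus $\omega_j=0$ exactly for real roots. Mirror partners have equal velocities and opposite frequencies.

Suppose $|x-v_jt|\ge c(|x|+|t|)$ for all $j$, and put $\chi_j=\operatorname{sgn}(v_jt-x)$. As $|x|+|t|\to\infty$,
$$\tau_l=C\prod_j\Big(\epsilon_j^{\,l}\,e^{\chi_j(i\theta(\mu_j)+l\mu_j/2)}\Big)^{d_j}\big(1+O(e^{-c'(|x|+|t|)})\big), \tag{4.8}$$
where $C\ne0$ depends only on $p$ and the signs $\chi_j$.

To see this, factor the dominant exponential out of each block of rows. Multiplying a block by a holomorphic function multiplies the determinant by the $d_j$-th power of its value at $\mu_j$. What remains tends exponentially fast to a confluent Vandermonde determinant with the distinct nodes $s_j^{\chi_j}$. In particular, (4.7) is meromorphic in $x$ for each $t$.

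**Lemma 4.1.** *If $\tau_0(x_0,t)=0$ at a real point, then (4.7) has a pole in $x$ at $(x_0,t)$ or at $(-x_0,-t)$.*

*Proof.* Otherwise $q$ and $r$ are holomorphic in $x$ near $x_0$. So are the normalized functions $m_1,m_2$, since they solve (2.2). Hence the coefficients $c_h$ of the numerator of $m_2$ are holomorphic there. Also $c_N\neq0$, because $c_{N,x}=\frac i2(1-qr)c_N$.

Apply the second relation in (4.1) to each column of $\tau_0$, and use (4.5). This gives
$$\frac{\partial_x\tau_0}{\tau_0}=\frac{iN}2-i\sum_jd_j\Lambda_j^2-\frac i2\,\frac{c_{N-1}}{c_N}.$$
The right side is holomorphic at $x_0$, so $\tau_0(x_0,t)\ne0$. □

**Theorem 4.2.** *Up to an overall sign, every reflectionless solution on $\mathbb R\times I$ is given by (4.7) for a unique admissible polynomial $p$, and $\tau_0$ has no zeros on $\mathbb R\times I$. Conversely, for every admissible $p$, formula (4.7) satisfies (1.1) wherever $\tau_0\tau_1\neq0$. It is a reflectionless solution on every strip $\mathbb R\times I$ free of zeros of $\tau_0$.*

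*Proof.* By Proposition 2.3, a reflectionless solution has data $(p,0)$. By Proposition 3.2, it equals (4.7) on $\mathcal O$. This set omits only finitely many points of each line $t=\mathrm{const}$, so Lemma 4.1 excludes zeros of $\tau_0$. The converse follows from Proposition 3.2 and (4.3). It also shows that $p$ is part of the scattering data of (4.7), which gives uniqueness. □

### 4.3. Singular and bounded solutions

For real $v$, define the total frequency
$$\Omega(v)=\sum_{v_j=v}d_j\omega_j .$$

**Theorem 4.3.** *If $\Omega(v)\ne0$, then for every small $\eta>0$ and all sufficiently large $t_1$, the function $\tau_0$ has a zero in*
$$R=\{t_1\le t\le2t_1,\ |x-vt|\le\eta t\}.$$
*In particular, (4.7) has infinitely many singularities.*

*Proof.* We first bound the change of $\arg\tau_0$ on horizontal segments. For simple roots, $\tau_0(\cdot,t)$ is a combination of the $2^N$ exponentials $\exp(\frac i2x\sum\pm\sinh\mu_j)$. So its real part solves a monic linear equation of order $2^{N+1}$ with constant coefficients. These are independent of $t$ and bounded when $p$ is bounded. By continuity, the same holds for all monic $p$ of degree $N$.

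By de la Vallée Poussin's theorem [18], a nontrivial solution of such an equation has fewer than $2^{N+1}$ zeros on any interval of a length determined by the order and the coefficient bound. Between consecutive zeros of $\operatorname{Re}\tau_0$, the argument changes by at most $\pi$. Thus, on a horizontal segment of length $L$ where $\tau_0\neq0$,
$$|\Delta\arg\tau_0|\le C(1+L). \tag{4.9}$$

Take $\eta$ smaller than the distance from $v$ to the other velocities. Then (4.8) holds on both slanted sides of $R$. The signs $\chi_j$ on the two sides differ exactly when $v_j=v$. So the upward increments of $\arg\tau_0$ along the left and right sides differ by
$$\big(\Omega(v)+O(\eta)\big)t_1+o(1).$$
If $\tau_0$ had no zero in $R$, the horizontal sides would have to cancel this difference. By (4.9) they contribute only $O(1+\eta t_1)$, which is a contradiction. □

Nonreal roots with pairwise different velocities are generic. Hence almost every admissible $p$ gives a singular solution.

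Call $p$ *nonresonant* if $v_i=v_j$ only when $s_i=s_j$ or $s_i=1/\bar s_j$.

**Theorem 4.4.**

(i) *If $(p,0)$ is of class I or II, then (4.7) is smooth and bounded on $\mathbb R^2$.*

(ii) *If $p$ is nonresonant, then (4.7) is smooth and bounded outside a compact subset of $\mathbb R^2$ if and only if the spectrum is mirror symmetric.*

*Proof.* (i) Consider the polynomials $P$ of degree at most $N$ for which the function $G$ built from (4.4) has no poles, except at the real roots in class II, and satisfies the residue inequality of Lemma 3.3. They form a closed cone that does not depend on $(x,t)$. By the proof of Theorem 3.4, this cone contains every $\mathcal P_2$. By Lemma 3.3, it contains no nonzero polynomial with $c_N=0$.

Compactness gives $\|P\|\le C|c_N|$ on the cone. By (4.6) and (4.3),
$$|\tau_1|\le C|\tau_0|,\qquad |\tau_2|\le C|\tau_0|,\qquad |\tau_{-1}|\le C|\tau_1|. \tag{4.10}$$
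So $q$ is bounded.

(ii) If mirror symmetry fails, some $s_j$ off the unit circle has a multiplicity different from that of $1/\bar s_j$, which may be zero. Then $\Omega(v_j)=(d_j-d_{j'})\omega_j\ne0$, and Theorem 4.3 applies.

Now assume mirror symmetry. We claim that, outside a compact set, all solutions of (4.5) with $k=2$ satisfy $\|P\|\le C|c_N|$. This gives $\tau_0\neq0$ and (4.10) outside a compact set, as required.

If the claim fails, there are points tending to infinity and corresponding polynomials of norm one whose leading coefficients tend to zero. Along a subsequence, the directions of the points converge, and the polynomials converge to some $P\neq0$ with $c_N=0$.

For all velocities except at most one, either $e^{2i\theta}$ or $e^{-2i\theta}$ tends to zero uniformly near both $s_j$ and $s_{j'}$. By (2.8), one of the limits $n$ and $m$ vanishes to order $d_j$ at both points. So the limiting $G$ has no pole there, for either value of $\delta$.

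The remaining velocity belongs to one mirror pair or to one point of the unit circle. Choose $\delta$ so that $e_j+\delta e_{j'}=0$ for it. By (3.5), $G$ has no pole there along the sequence, and hence none in the limit. Lemma 3.3 gives $P=0$, a contradiction. □

The two types of pairs cannot in general be mixed.

**Theorem 4.5.** *Let the spectrum be mirror symmetric. Suppose $p$ has nonreal pairs $\{\Lambda,\bar\Lambda\}$ and $\{\Lambda',-\bar\Lambda'\}$, of orders $d$ and $d'$, labelled so that $\Lambda$ and $\Lambda'$ lie in the same quadrant. If $\Lambda'$ is close enough to $\Lambda$, with the other roots fixed, then (4.7) is singular.*

*Consequently, among mirror symmetric spectra without real roots, classes I and II are the only patterns of pairs that give global solutions for all positions of the roots.*

*Proof.* We first show that, for any monic $\tilde p$, the function $\tau_0$ of $(\lambda^2-\bar\Lambda^2)\tilde p$ is a nonzero constant multiple of that of $\tilde p$.

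By (4.1), a constant triangular change replaces the columns by $E_{1-2N}$, $E_{5-2N}$ and $(\lambda^2-\bar\Lambda^2)E_\nu$ for $\nu=5-2N,\,9-2N,\dots,2N-7$. The determinant becomes block triangular. One block gives the $\tau_0$ of $\tilde p$. By (4.2), the other is a nonzero constant times
$$\cosh B\,\sinh(B+\mu)-\sinh B\,\cosh(B+\mu)=\sinh\mu\neq0,$$
where $B=i\theta+(1-2N)\mu/4$ and $\cosh(\mu/2)=\bar\Lambda$.

At $\Lambda'=\Lambda$ we may therefore cancel $(\lambda^2-\bar\Lambda^2)^{\min(d,d')}$. The remaining polynomial is admissible. If $v$ and $\omega$ belong to $\Lambda$, it has
$$\Omega(v)=(d+d'-|d-d'|)\,\omega\ne0 .$$

Apply the proof of Theorem 4.3 to this limit, with a constant in (4.9) valid for all nearby polynomials of degree $N$, and fix the resulting region $R$. The increments along its slanted sides depend continuously on $p$. So the same contradiction gives a zero in $R$ whenever $\Lambda'$ is close to $\Lambda$. □

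### 4.4. Soliton solutions

**Case 1: $N=1$.** For $\Lambda=\cosh(\mu/2)$, formula (4.7) gives
$$q=1+\sinh^2\frac\mu2\ \operatorname{sech}^2\Big(i\theta-\frac\mu4\Big).$$
By Theorems 3.4 and 4.3, a solution with $N=1$ is global exactly when its root is real.

Take $\mu=\eta(1+i)$ with $\eta>0$ small. At $t=0$, the argument of $\operatorname{sech}$ runs along a line that passes within $O(\eta)$ of the origin, in a direction close to $e^{3\pi i/4}$. This line stays away from the poles, so
$$|\partial_x^h(q(x,0)-1)|\le C_h\,\eta^{2+h}e^{-c\eta|x|}.$$
The perturbation is thus arbitrarily small in any given space $H^h$ or $W^{h,1}$. Its root is nonreal, so the solution blows up in finite time. An analogous result for the nonlocal NLS equation on the zero background is due to Genoud [8].

**Case 2: $N=2$.** *The solution is global if and only if the roots are symmetric about the real axis or about the imaginary axis.* In particular, a single double pole gives a global solution exactly when it lies on $|s|=1$.

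Sufficiency is Theorem 3.4. For necessity, Theorem 4.3 shows that either both roots are real, or $v_1=v_2=v$ and $\omega_1=-\omega_2\neq0$. In the latter case, $s_1$ and $1/\bar s_2$ both solve
$$s^4+2(v+2)s^3-4\omega_1s^2-2(v+2)s-1=0 .$$
This real quartic has a positive and a negative root, so it has at most one root in $\mathbb C_+$. Hence $s_1=1/\bar s_2$.

• For the class II pair $\{\Lambda,-\bar\Lambda\}$, write $\Lambda=\cosh(\mu/2)$, $\mu=\rho+i\alpha$ and $2\theta=Y+iZ$. Up to factors that cancel in (4.7),
$$\tau_l=\sinh\rho\,\cosh\big(Z-i(l-\tfrac12)\alpha\big)-i\sin\alpha\,\cosh\big(iY+(l-\tfrac12)\rho\big).$$
Its regularity can be seen directly:
$$\operatorname{Re}\tau_0=2\sinh\tfrac\rho2\cos\tfrac\alpha2\,\big(\cosh\tfrac\rho2\cosh Z-\sin\tfrac\alpha2\sin Y\big)\ne0 .$$
The value $q(0,0)=1-4i\operatorname{Im}\Lambda$ is not real, so this breather does not satisfy the local reduction.

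## 5. Conclusions

The RH problem of the reverse space-time DNLS equation admits a second conjugation symmetry besides the one inherited from the local equation. It gives genuinely nonlocal global solutions with poles of any order and arbitrarily large radiation. Without reflection, formula (4.7) lists all solutions, which extends the results of [11,12] to every pole order and fixes the allowed boundary values and norming constants. Almost all of these solutions are singular, while those of classes I and II are bounded. For nonresonant spectra, mirror symmetry is exactly the condition for boundedness outside a compact set.

Classes I and II are defined by symmetry conditions and are not generic. We have not obtained a necessary and sufficient condition for global regularity for all $N\ge3$, nor a bound uniform in time when radiation is present.
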